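\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\xx}{\mathfrak{X}}
\newcommand{\yy}{\mathfrak{Y}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}[1]{{}^t\!#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Bump--Friedberg and Jacquet--Shalika functionals]{Uniqueness of Bump--Friedberg and Jacquet--Shalika functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
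Let $\pi$ be an irreducible representation of $GL_{p+q}(F)$, where $F$ is a local field of characteristic zero. We prove that $\pi\otimes\Sc(F^p)$ carries, up to a scalar, at most one linear functional transforming by a given character of $GL_p(F)\times GL_q(F)$, with no exceptional characters. We deduce the uniqueness of Jacquet--Shalika functionals on $GL_{2n}(F)$, and we solve Gurevich's problem on mirabolic-invariant linear periods for all $p$ and $q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a local field of characteristic zero, let $p\ge 1$ and $q\ge 0$, and put
$$G=GL_{p+q}(F),\qquad H=\{h=\diag(h_1,h_2):h_1\in GL_p(F),\ h_2\in GL_q(F)\}.$$
The group $H$ acts on the column vectors $F^p$ through $h_1$, and hence on the Schwartz space $\Sc(F^p)$. For non-archimedean $F$, representations are smooth. For archimedean $F$, representations of $G$ are admissible smooth Fr\'echet representations of moderate growth, linear maps are continuous, and tensor products are completed. Characters need not be unitary. Our main result is the following.

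\begin{thm}\label{main}
For every irreducible representation $\pi$ of $G$ and every character $\chi$ of $H$,
$$\dim\Hom_H\big(\pi\otimes\Sc(F^p),\chi\big)\le 1 .$$
\end{thm}

When $p-q\in\{0,1\}$ and $\pi$ is generic, this is the space in which the local integrals of Bump and Friedberg \cite{BF} lie. The theorem has two consequences. Let $P<G$ be the mirabolic subgroup, which fixes the row vector $(0,\dots,0,1)$.

\begin{cor}\label{mirabolic}
Let $q\ge1$, and let $\pi$ be an irreducible representation of $G$ whose central character is the restriction of $\chi$. Then $\dim\Hom_{P\cap H}(\pi,\chi)\le1$. In particular, if $\Hom_H(\pi,\chi)\ne0$, then
$$\Hom_{P\cap H}(\pi,\chi)=\Hom_H(\pi,\chi).$$
\end{cor}

Fix a non-trivial unitary character $\psi$ of $F$. The Shalika subgroup $S<GL_{2n}(F)$ consists of the elements $\diag(h,h)\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$. It acts on $\Sc(F^n)$ through $h$. A character $\eta$ of $F^\times$ gives the character $\eta_\psi=\eta(\det h)\psi(\tr X)$ of $S$. The next statement concerns the integrals of Jacquet and Shalika \cite{JS}.

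\begin{cor}\label{shalika}
For every irreducible representation $\pi$ of $GL_{2n}(F)$ and every $\eta$, we have $\dim\Hom_S\big(\pi\otimes\Sc(F^n),\eta_\psi\big)\le1$.
\end{cor}

For $p$-adic $F$ and generic $\pi$, uniqueness of the Bump--Friedberg and Jacquet--Shalika functionals is known for all but finitely many characters in an unramified family \cite{Ma1,Ma2,CM}. The functionals that factor through evaluation at $0\in F^p$ are the twisted linear periods. Their uniqueness was proved for trivial $\chi$ in \cite{JR,AG2}, outside an exceptional set of characters for $p=q$ in \cite{CS}, and recently for all $\chi$ by Li, Lu and Xiao \cite{LLX}. Theorem \ref{main} contains that statement over $F$ and does not use it.

Corollary \ref{mirabolic} is the analogue for linear periods of theorems of Bernstein \cite{Be}, Offen \cite{Of} and Kemarsky \cite{Ke}. For trivial $\chi$ and $p$-adic $F$ the problem was studied by Gurevich \cite{Gu}, who solved it for $p=1$ and reduced the general case to a question about the nilpotent cone. Lu solved it for $q=p+1$ \cite{Lu1} and proved an analogue for $GL_n(E)<GL_{2n}(F)$ \cite{Lu2}. To our knowledge the case of general $p,q$ was open, as was Theorem \ref{main}.

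The proof follows the plan of \cite{Ke}, which treats the pair $(GL_n(\CC),GL_n(\RR))$. There a space is covered by Cayley charts, and the transposition theorem for $GL_n$-invariant distributions on $(n+1)\times(n+1)$ matrices is applied in each chart. Our argument has three steps.

\smallskip
\noindent Step 1: We reduce Theorem \ref{main} to the following statement. Let $H\times H$ and an involution $\sigma$ act on $G\times F^p\times F^p$ by
$$(h,h')(g,x,y)=(hg\,\tp h',\,h_1x,\,h_1'y),\qquad \sigma(g,x,y)=(\tp g,y,x).$$

\begin{prop}\label{group}
Every $(H\times H,\chi\boxtimes\chi)$-equivariant tempered distribution on $G\times F^p\times F^p$ is $\sigma$-invariant.
\end{prop}

\noindent Step 2: We linearize, and two spaces appear. On $\xx_{p,q}=M_{q\times p}\times M_{p\times q}\times F^p\times F^p$, the group $GL_p\times GL_q$ and $\sigma$ act by
\begin{align*}
(h_1,h_2)(A,B,x,y)&=(h_2Ah_1^{-1},\,h_1Bh_2^{-1},\,h_1x,\,\tp h_1^{-1}y),\\
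\sigma(A,B,x,y)&=(\tp B,\tp A,y,x).
\end{align*}
On $\yy_k=M_k\times M_k\times F^k\times F^k$, the group $GL_k\times GL_k$ and $\sigma$ act by
\begin{align*}
(h_1,h_2)(A,B,x,y)&=(h_1Ah_2^{-1},\,h_2Bh_1^{-1},\,h_1x,\,\tp h_2^{-1}y),\\
\sigma(A,B,x,y)&=(\tp A,\tp B,y,x).
\end{align*}

\noindent Step 3: We prove the main proposition.

\begin{prop}\label{linear}
Let $p,q,k\ge0$, and let $\mu$ be any character of $F^\times$.
\begin{enumerate}
\item[(a)] Every $GL_p\times GL_q$-invariant tempered distribution on $\xx_{p,q}$ is $\sigma$-invariant.
\item[(b)] Every tempered distribution on $\yy_k$ that is equivariant for the character $\mu(\det h_1/\det h_2)$ is $\sigma$-invariant.
\end{enumerate}
\end{prop}

In both cases an integral transform replaces $(A,B)$ by a pencil $a_0+ta_1$ of square matrices. The regular pencils are covered by the charts $\det(a_0+ta_1)\neq0$, and in each chart the transposition theorem applies, as in \cite{Ke}. Unlike in \cite{Ke}, the charts do not cover everything, and the main work is to exclude the singular pencils. For this we combine Kronecker's normal form with rank one perturbations of the kind introduced in \cite{AGRS}. The resulting homogeneity obstruction works for characters in a half-plane, and in (b) the Fourier transform exchanges the two half-planes. This is why no character is exceptional.

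\section{Notation and preliminaries}

We write $GL_n=GL_n(F)$, $M_{n\times m}=M_{n\times m}(F)$ and $M_n=M_{n\times n}$. The absolute value on $F$ is the normalized one. For archimedean $F$ our spaces are Nash manifolds, and a tempered distribution is a functional on the Schwartz space. For non-archimedean $F$ every distribution counts as tempered. On open subsets of vector spaces, Haar measure identifies distributions with generalized functions.

In Propositions \ref{group} and \ref{linear}, $\sigma$ normalizes the group and preserves the character. We call an equivariant tempered distribution $T$ \emph{skew} if $\sigma T=-T$. Each proposition says that there are no non-zero skew distributions. We use the following two theorems.

\begin{thm}[Frobenius descent; {\cite{Be}, \cite[\S2.5]{AG2}}]\label{frob}
Let a unimodular $l$-group or Nash group $K$ act on $X$, and transitively on $Z$. Let $X\to Z$ be an equivariant continuous, respectively Nash, map. Suppose that the stabilizer $K_z$ of $z\in Z$ is unimodular, and let $\omega$ be a character of $K$. Then the $(K,\omega)$-equivariant tempered distributions on $X$ correspond bijectively to the $(K_z,\omega)$-equivariant tempered distributions on the fibre over $z$.
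\end{thm}

\begin{thm}[\cite{AGRS,AG1,SZ1}]\label{agrs}
Let $GL_n$ act on $M_n\times F^n\times F^n$ by $h(X,x,y)=(hXh^{-1},hx,\tp h^{-1}y)$. Every invariant tempered distribution is invariant under $(X,x,y)\mapsto(\tp X,y,x)$.
\end{thm}

Let $K$ be a product of general linear groups, acting algebraically on a vector space $W$, and let $\omega$ be a character of $K$. A generalized function $T$ on a $K$-stable open subset of $W$ has \emph{type} $\omega$ if
$$T(hw)=\omega(h)\,|\det(h|_W)|^{-1/2}\,T(w),\qquad h\in K .$$
The Fourier transform along a $K$-stable direct summand of $W$ preserves the type.

The next lemma is a form of Harish-Chandra's homogeneity argument. An inequality of the same shape occurs for $D$-modules in \cite{MN}.

\begin{lem}\label{homog}
Let $T$ have type $\omega$. Let $\lambda$ be a cocharacter of $K$ with weights in $\{-1,0,1\}$ on $W$ and on $\kk=\mathrm{Lie}(K)$, and denote the weight spaces by $W_i$ and $\kk_i$. Let $w\in W_0\cap\supp T$ satisfy:
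\begin{enumerate}
\item $\kk_{-1}w=W_{-1}$;
\item the map $\xi\mapsto\xi w$ is injective on $\kk_1$;
\item every $w'\in\supp T$ near $w$ lies in $\exp(\xi)(W_0\oplus W_{-1})$ for some $\xi\in\kk_1$ that tends to $0$ as $w'\to w$.
\end{enumerate}
Then $|\omega(\lambda(t))|=|t|^e$ with $e\le\dim\kk_1-\frac12(\dim W_1+\dim W_{-1})$.
\end{lem}

\begin{proof}
Choose a complement $L$ to $\kk_1w$ in $W_1$. Let $Y$ be the set of points of $W_0\oplus L$, in the domain of $T$, at which this subspace is transversal to the $K$-orbit. The set $Y$ is open in $W_0\oplus L$ and $\lambda$-stable, and it contains $w$ by (1). The pullback of $T$ under the submersion $K\times Y\to W$ is the product of a character of $K$ and a generalized function $T_Y$. We have $\supp T_Y=Y\cap\supp T$ and
\begin{equation}\label{scale}
T_Y(\lambda(t)y)=\omega(\lambda(t))\,|t|^{-(\dim W_1-\dim W_{-1})/2}\,T_Y(y).
\end{equation}

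By (2), the map $(\xi,u,l)\mapsto\exp(\xi)(u+l)$ from $\kk_1\times(W_0\oplus W_{-1})\times L$ to $W$ is a local isomorphism at $(0,w,0)$. So (3) implies that near $w$ the support of $T_Y$ lies in $W_0$. There $T_Y$ is a non-zero finite sum $\sum T_\alpha\otimes\partial^\alpha\delta$, where $\delta$ is the delta function of $L$. Only $\alpha=0$ occurs if $F$ is non-archimedean.

Now take $0<|t|<1$, with $t$ real and positive in the archimedean case. Then $\lambda(t)$ multiplies $\partial^\alpha\delta$ by $|t|^{-c}$ with $c\ge\dim L=\dim W_1-\dim\kk_1$. Comparison with \eqref{scale} gives the inequality.
\end{proof}

Let $m\ge n\ge1$. Let $I$ be the space of smooth functions $\varphi$ on the matrices $a\in M_{2n\times n}$ of rank $n$ such that $\varphi(ah)=|\det h|^{-m}\varphi(a)$ for $h\in GL_n$. Define
$$\Phi:\Sc(M_{2n\times m})\to I,\qquad \Phi f(a)=\int_{M_{n\times m}}f(aC)\,dC .$$
For $g\in GL_m$ put $f^g(b)=f(bg)$. The next lemma is a case of Rallis's theorem on invariant distributions; see \cite{Ra,KR,KS}. We include a proof that covers all $F$. Its archimedean part follows the method of \cite{KR}.

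\begin{lem}\label{rallis}
The map $\Phi$ is surjective. Every tempered distribution $T$ satisfying
\begin{equation}\label{equiv}
T(f^g)=|\det g|^{-n}\,T(f),\qquad g\in GL_m,
\end{equation}
factors through $\Phi$.
\end{lem}

\begin{proof}
Let $Z_j$ be the set of matrices of rank $j$. Choose a smooth $f_0\ge0$, compactly supported among the matrices of rank $\ge n$, with $\Phi f_0>0$ everywhere. For $\varphi\in I$, the ratio $\varphi/\Phi f_0$ is a function on the Grassmannian. It defines a function on $Z_n$ by taking images. Extend this smoothly to the matrices of rank $\ge n$ and multiply by $f_0$. The result is a preimage of $\varphi$.

\emph{Non-archimedean case.} The set $Z_j$ is a locally trivial bundle over the Grassmannian of $j$-planes in $F^{2n}$. Its fibre is the open $GL_m$-orbit in $M_{j\times m}$, on which Lebesgue measure satisfies \eqref{equiv} with $j$ in place of $n$. If $j<m$, the determinant maps the stabilizer onto $F^\times$, so no other power of $|\det|$ can occur. Thus $Z_j$ carries no non-zero distribution satisfying \eqref{equiv} unless $j\in\{n,m\}$, and those on $Z_n$ come from functionals on $I$. It is therefore enough to show that $T$ vanishes on $\Sc(Z_m)$ when $n<m\le2n$.

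The coinvariants of $\Sc(Z_m)$ for \eqref{equiv} form, up to a twist, the representation of $GL_{2n}$ unitarily induced from the trivial character of the parabolic of type $(m,2n-m)$. It is irreducible by \cite[Theorem 4.2]{Ze}. So it suffices to find one non-zero $f_1\ge0$ in $\Sc(Z_m)$ that is killed by all $T$.

Let $f_2$ be the characteristic function of the integral matrices, and $f_1$ that of the integral matrices whose reduction has rank $m$. Let $\mathbb F_\kappa$ be the residue field. M\"obius inversion over the subspaces $N\subseteq\mathbb F_\kappa^m$ gives
$$f_1=\sum_N(-1)^{\dim N}\kappa^{\binom{\dim N}{2}}f_N,$$
where $f_N$ is the characteristic function of the integral matrices whose reduction kills $N$. We have $f_N=f_2^g$ for some $g$ with $|\det g|=\kappa^{\dim N}$. By the Gaussian binomial theorem,
$$T(f_1)=\prod_{i=0}^{m-1}(1-\kappa^{i-n})\,T(f_2)=0 .$$

\emph{Archimedean case.} Let $K_0<GL_{2n}$ and $K_1<GL_m$ be the standard maximal compact subgroups, and put $\gamma(b)=e^{-\tr b^*b}$. Let $\mathcal R$ be the ring of polynomials on the real vector space $M_{2n\times m}$, and let $\mathcal H\subseteq \mathcal R$ be the space of $K_0$-harmonic polynomials. Then $\mathcal R$ is generated by $\mathcal H$ over the entries of $b^*b$. Let $\mathcal N\subseteq\mathcal R\gamma$ be the common kernel of all $T$ satisfying \eqref{equiv}. Note that $\Phi(\mathcal N)=0$.

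A Hermitian $X\in\mathfrak{gl}_m$ sends $Q\gamma$ to $(-2\tr(Xb^*b)Q+Q')\gamma$ with $\deg Q'\le\deg Q$. By induction on the degree, followed by averaging over $K_1$, we get $\mathcal R\gamma=\mathcal H^{K_1}\gamma+\mathcal N$. Since $\mathcal R\gamma$ is dense and $\Phi$ is onto, we obtain $K_0$-equivariant surjections
$$\mathcal H^{K_1}\to\mathcal R\gamma/\mathcal N\to I_{K_0\text{-finite}} .$$

By \cite{KV}, $\mathcal H^{K_1}$ is multiplicity free. For $F=\RR$ its constituents are indexed by the partitions with at most $n$ parts, all even. For $F=\CC$ they have the highest weights $(\alpha_1,\dots,\alpha_n,-\alpha_n,\dots,-\alpha_1)$ with $\alpha$ a partition. By the Cartan--Helgason theorem \cite[Ch.~V]{He}, the space of $K_0$-finite functions on the Grassmannian of $n$-planes in $F^{2n}$ has the same decomposition under the identity component of $K_0$. Hence both surjections are bijective.

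Thus, on each $K_0$-isotypic part of $\mathcal R\gamma$, the form $T$ is the composite of $\Phi$ with a linear form on a finite-dimensional space. By continuity the same holds on each isotypic part of $\Sc(M_{2n\times m})$. So $T$ kills $\ker\Phi$, and the open mapping theorem finishes the proof.
\end{proof}

Finally we recall the structure of pencils. Let $U,V$ be vector spaces of dimension $n$. A \emph{pencil} is a pair $a=(a_0,a_1)$ of linear maps $U\to V$, that is, a representation of the Kronecker quiver. Put $r(a)=\max_{t\in F}\mathrm{rank}(a_0+ta_1)$ and $d=n-r(a)$. The pencil is \emph{regular} if $d=0$.

Let $R_j$ be the space of binary forms of degree $j$, with $R_{-1}=0$. Multiplication by the two variables gives a representation $R_{j-1}\rightrightarrows R_j$. By Kronecker's theorem, $a$ is a direct sum
\begin{equation}\label{kron}
\mathsf M_1\oplus \mathsf M_2\oplus \mathsf M_3,\qquad \mathsf M_i=(U_i\rightrightarrows V_i).
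\end{equation}
Here $\mathsf M_1$ is a sum of $d$ blocks $R_i^*\rightrightarrows R_{i-1}^*$, the pencil $\mathsf M_2$ is regular, and $\mathsf M_3$ is a sum of $d$ blocks $R_{j-1}\rightrightarrows R_j$. These are the preinjective, regular and preprojective parts. Therefore \cite[Ch.~VIII]{ARS}
\begin{equation}\label{homext}
\Hom(\mathsf M_i,\mathsf M_j)=0=\Ext^1(\mathsf M_j,\mathsf M_i)\qquad\text{for } i<j .
\end{equation}
Recall that $\Hom(\mathsf M_i,\mathsf M_j)$ and $\Ext^1(\mathsf M_i,\mathsf M_j)$ are the kernel and cokernel of the infinitesimal action
$$\Hom(U_i,U_j)\oplus\Hom(V_i,V_j)\to\Hom(U_i,V_j)^2,\qquad(\xi,\xi')\mapsto(\xi' a_l-a_l\xi)_{l=0,1}.$$
For $E\in\{U,V\}$ put $E^1(a)=E_1$ and $E^2(a)=E_1\oplus E_2$.

\begin{lem}\label{pencils}
\begin{enumerate}
\item The subspaces $E^i(a)$ depend only on $a$. Among the pencils with given $r(a)$, the functions $\dim U^1(a)$ and $\mathrm{codim}\,V^2(a)$ are lower semicontinuous. Where both are constant, all four subspaces vary continuously.
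\item If $v\in V\setminus V^2(a)$, and $u^*\in U^*$ is non-zero on $U^1(a)$, then $r(a_0,a_1+v\otimes u^*)>r(a)$.
\item If $0\ne e\in E_3$, then $\Hom(\mathsf M_3,\mathsf M_1)\,e=E_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any $n$ values of $t$ at which $a_0+ta_1$ has rank $r(a)$. By inspection of the blocks, the corresponding kernels span $U^1(a)$ and the corresponding images intersect in $V^2(a)$. The same values of $t$ serve for nearby pencils with the same $r$. Moreover $V^1=a_0U^1$ and $U^2=a_0^{-1}V^2$, with $\dim U^i-\dim V^i=d$ for $i=1,2$. This gives (1).

It also shows, in the situation of (2), that for almost all $t$ the vector $v$ is outside the image of $a_0+ta_1$ and $u^*$ is non-zero on its kernel. Adding $t\,v\otimes u^*$ then raises the rank.

For (3), choose a block $R_{j-1}\rightrightarrows R_j$ in which $e$ has a non-zero component $e'$, and any block $R_i^*\rightrightarrows R_{i-1}^*$ of $\mathsf M_1$. Each $\ell\in R_{i+j-1}^*$ defines a morphism $u\mapsto\ell(u\,\cdot\,)$ from the first block to the second. Multiplication by $e'$ is injective, so $\ell\mapsto\ell(e'\,\cdot\,)$ is surjective.
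\end{proof}

\section{Proposition \ref{group} implies Theorem \ref{main} and its corollaries}

Let $G\times G$ act on $G$ by $(g_1,g_2)g=g_1g\,\tp g_2$, and write $\tp f(g)=f(\tp g)$.

\begin{lem}\label{bernstein}
Let $\pi$ be irreducible. There are a sign $\epsilon$ and a $G\times G$-map $A_\pi:\Sc(G)\to\pi\otimes\pi$ with dense image (onto, if $F$ is non-archimedean) such that $A_\pi(\tp f)$ is $\epsilon$ times the flip of $A_\pi(f)$.
\end{lem}

\begin{proof}
The map $f\mapsto\pi(f)$ sends $\Sc(G)$ onto a dense subspace of $\pi\otimes\tilde\pi$; see \cite{Be}, \cite[Lemma 3.1]{Ke}, and \cite{SZ2} for its continuity on Schwartz functions. By \cite{GK} and \cite[Theorem 2.4.2]{AGS}, $\tilde\pi$ is isomorphic to $g\mapsto\pi(\tp g^{-1})$. This gives a non-degenerate bilinear form $\beta$ on $\pi$ with $\beta(\pi(g)\xi,\xi')=\beta(\xi,\pi(\tp g)\xi')$. It is $\epsilon$-symmetric by Schur's lemma. Use $\beta$ to identify $\tilde\pi$ with $\pi$. The last assertion holds because $\pi(\tp f)$ is the $\beta$-adjoint of $\pi(f)$.
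\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda_1,\Lambda_2\in\Hom_H(\pi\otimes\Sc(F^p),\chi)$. Composing $\Lambda_1\otimes\Lambda_2$ with $A_\pi$ gives a $\chi\boxtimes\chi$-equivariant tempered distribution on $G\times F^p\times F^p$. By Proposition \ref{group} it is $\sigma$-invariant. By Lemma \ref{bernstein} this means that $\Lambda_1\otimes\Lambda_2=\epsilon\,\Lambda_2\otimes\Lambda_1$. So $\Lambda_1$ and $\Lambda_2$ are linearly dependent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mirabolic}]
Apply $g\mapsto\tp g^{-1}$, reverse the order of the basis, and rename the two blocks. This replaces $P\cap H$ by the stabilizer $H_e$ of the first basis vector $e\in F^p$.

Let $\ell\in\Hom_{H_e}(\pi,\chi)$. For $x=he\ne0$ put $\ell_x(\xi)=\chi(h)\ell(\pi(h)^{-1}\xi)$. The hypothesis on the central character gives $\ell_{tx}=\ell_x$ for $t\in F^\times$. So $\ell_x(\xi)$ is a bounded smooth function of $x$, bounded by a continuous seminorm of $\xi$ in the archimedean case. The formula
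$$\Lambda_\ell(\xi\otimes\phi)=\int_{F^p}\ell_x(\xi)\phi(x)\,dx$$
therefore embeds $\Hom_{H_e}(\pi,\chi)$ in $\Hom_H(\pi\otimes\Sc(F^p),\chi|\det h_1|)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shalika}]
We use the passage from Shalika periods to linear periods of \cite{JR,AGJ}. For a functional $\Lambda$ as in the corollary and $g\in GL_n$, put
$$W_{\xi,\phi}(g)=\Lambda\big(\pi(\diag(1,g^{-1}))\xi\otimes\phi\big).$$
Applying $\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ to $\xi$ multiplies $W_{\xi,\phi}(g)$ by $\psi(\tr Xg)$. Applying $\diag(h_1,h_2)$ to $\xi\otimes\phi$ turns it into $\eta(\det h_1)W_{\xi,\phi}(h_2^{-1}gh_1)$. By the first rule and Fourier inversion, for every $\varphi\in C_c^\infty(GL_n)$ there is a vector $\xi'$, independent of $\Lambda$, with
\begin{equation}\label{cut}
W_{\xi',\phi}=\varphi\,W_{\xi,\phi}.
\end{equation}

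Suppose that $F$ is archimedean. Moderate growth and the derivatives of the first rule give a number $c$, depending only on $\Lambda$, such that for every $j$ the function $W_{\xi,\phi}(g)$ is bounded by $|\det g|^{-c}(1+\|g\|)^{-j}$ times continuous seminorms of $\xi$ and $\phi$. Here $\|\cdot\|$ is a norm on $M_n$. So for large real $s$ the integral
$$Z_\Lambda(\xi\otimes\phi)=\int_{GL_n} W_{\xi,\phi}(g)|\det g|^s\,dg$$
converges. It defines a functional as in Theorem \ref{main}, with $p=q=n$ and $\chi=\eta(\det h_1)|\det h_2/\det h_1|^s$. By \eqref{cut}, $Z_\Lambda=0$ only if $\Lambda=0$. Given two functionals, choose one $s$ for both and apply Theorem \ref{main}.

Suppose that $F$ is non-archimedean. By the first rule, $W_{\xi,\phi}$ vanishes outside a compact subset of $M_n$. Replacing $|\det g|^s$ by $z^{\mathrm{val}(\det g)}$, we may regard $Z_\Lambda$ as a functional with values in $\CC((z))$. An algebraic closure $\mathbb K$ of $\CC((z))$ is abstractly isomorphic to $\CC$. Theorem \ref{main} is an algebraic statement in this case, so it applies to the irreducible representation $\pi\otimes_\CC\mathbb K$. Hence any two functionals satisfy a non-trivial relation $c_1Z_{\Lambda_1}+c_2Z_{\Lambda_2}=0$ over $\mathbb K$. In \eqref{cut}, take for $\varphi$ the characteristic function of a small neighbourhood of $1$. This gives $c_1\Lambda_1+c_2\Lambda_2=0$, so $\Lambda_1,\Lambda_2$ are linearly dependent over $\mathbb K$, and hence over $\CC$.
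\end{proof}

\section{Proposition \ref{linear} implies Proposition \ref{group}}

Let $T$ be a skew distribution on $G\times F^p\times F^p$, and let $g_0\in G$. We show that $T$ vanishes over a neighbourhood of $g_0$.

Put $\ve=\diag(1_p,-1_q)$. For $g\in G$ put $\ve'=g\ve g^{-1}$ and $c(g)=\ve\ve'+\ve'\ve$. Then $c(g)$ commutes with $\ve$ and $\ve'$, and
$$(\ve\pm\ve')^2=2\pm c(g),\qquad c(hg\,\tp h')=hc(g)h^{-1},\qquad c(\tp g)=\tp(g^{-1}c(g)g).$$
In particular the characteristic polynomial of $c(g)$ is invariant under $H\times H$ and $\sigma$.

Write the characteristic polynomial of $c(g_0)$ as a product of two monic factors, the first prime to $z+2$ and the second a power of $z+2$. Choose small open neighbourhoods $O_1,O_2$ of these factors, semialgebraic if $F$ is archimedean, with the following properties. Members of $O_1$ are prime to $z+2$ and to all members of $O_2$. Members of $O_2$ are prime to $z-2$. Multiplication is an isomorphism from $O_1\times O_2$ onto an open set $O$.

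Let $\Omega$ be the set of $g$ for which the characteristic polynomial of $c(g)$ lies in $O$. For $g\in\Omega$ its factorization $Q_1Q_2$ gives
$$F^{p+q}=N_1(g)\oplus N_2(g),\qquad N_i(g)=\ker Q_i(c(g)),$$
and both summands are stable under $\ve$ and $\ve'$. On $N_1(g)$ the invertible operator $\ve+\ve'$ conjugates $\ve'$ to $\ve$. On $N_2(g)$ the invertible operator $\ve-\ve'$ conjugates $\ve'$ to $-\ve$. Since $\tr\ve=\tr\ve'$, the trace of $\ve$ on $N_2(g)$ is zero. So the eigenspaces of $\ve$ have dimensions $(k,k)$ on $N_2(g)$ and $(p-k,q-k)$ on $N_1(g)$, where $2k=\deg Q_2$.

The decompositions with these dimensions form one $H$-orbit. Apply Theorem \ref{frob}, for the group generated by $H\times H$ and $\sigma$, to the map that attaches to $g$ the decompositions $N_\bullet(g)$ and $N_\bullet(\tp g)$. Note that $N_i(\tp g)$ is the annihilator of $g^{-1}N_{3-i}(g)$. So over a pair of equal coordinate decompositions, the fibre consists of the block diagonal matrices $g_1\oplus g_2$ such that the characteristic polynomial of $c(g_i)$ lies in $O_i$.

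Since $(\ve\pm\ve')g=\ve g\pm g\ve$, the two diagonal blocks of $g_1$ and the two off-diagonal blocks of $g_2$ are invertible. A second application of Theorem \ref{frob} makes these four blocks equal to $1$:
$$g_1=\begin{pmatrix}1&B\\A&1\end{pmatrix},\qquad g_2=\begin{pmatrix}A'&1\\1&B'\end{pmatrix}.$$
The remaining group is $(GL_{p-k}\times GL_{q-k})\times(GL_k\times GL_k)$. The first factor is embedded by $h'=\tp h^{-1}$, and the second by $(h_1',h_2')=(\tp h_2^{-1},\tp h_1^{-1})$. Write $\chi(h)=\chi_1(\det h_1)\chi_2(\det h_2)$. Then $\chi\boxtimes\chi$ is trivial on the first factor and equals $(\chi_1/\chi_2)(\det h_1/\det h_2)$ on the second.

We split $x$ and $y$ according to $F^p=F^{p-k}\oplus F^k$. The restriction of $T$ over $\Omega$ now corresponds to a skew distribution $T_Y$ on an open subset $Y$ of $\xx_{p-k,q-k}\times\yy_k$, with the actions defined in the introduction.

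Put $X=\left(\begin{smallmatrix}0&B\\A&0\end{smallmatrix}\right)$ and $X'=\left(\begin{smallmatrix}0&A'\\B'&0\end{smallmatrix}\right)$. For $g_1$, the matrix $\ve\ve'$ is the Cayley transform $(1-X)(1+X)^{-1}$. For $g_2$ it is $-(1-X')(1+X')^{-1}$. Hence $Y=\vartheta^{-1}(O')$ for an open set $O'$, where $\vartheta$ is the pair of characteristic polynomials of $X$ and $X'$. The map $\vartheta$ is invariant under the group and under $\sigma$. As in \cite[Lemma 4.1]{Ke}, which follows \cite{AGS}, for $\phi\in C_c^\infty(O')$ the product $(\phi\circ\vartheta)T_Y$ extends by zero to a skew distribution $T'$ on $\xx_{p-k,q-k}\times\yy_k$.

Apply Proposition \ref{linear} to $T'(f_1\otimes f_2)$ in each variable separately. It gives $T'(\sigma f_1\otimes\sigma f_2)=T'(f_1\otimes f_2)$, so $T'=0$. As $\phi$ was arbitrary, $T_Y=0$, and $T$ vanishes over $\Omega$. \qed

\section{Proof of the main Proposition \ref{linear}}

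We first exclude singular pencils. Let $\dim U=\dim V=n\geq1$. The group $K=GL(V)\times GL(U)$ acts on pencils by $a\mapsto h_Vah_U^{-1}$. We consider two situations:
\begin{itemize}
\item $\PP$ is the set of all pencils, and $(E,E')=(V,U)$;
\item $\PP$ is the set of pencils with $\ker a_0\cap\ker a_1=0$, and $(E,E')=(V,V)$.
\end{itemize}
For $e\in V$ put $[e]=e$, and for $e\in U$ put $[e]=a_0e$. For $e^*\in U^*$ put $[e^*]=e^*$, and for $e^*\in V^*$ put $[e^*]=e^*\circ a_0$. The formula
$$\nu(a_0,a_1,e,e^*)=(a_0,\ a_1+[e]\otimes[e^*],\ e,\ e^*)$$
defines a $K$-equivariant automorphism of $\PP\times E\times E'^*$, and also one of $\PP\times E'\times E^*$.

Let $T$ be a generalized function on $\PP\times E\times E'^*$, tempered in the last two variables. Its Fourier transform in both of them is a generalized function $\hat T$ on $\PP\times E'\times E^*$. Its Fourier transform in the last one is a generalized function $\tilde T$ on $\PP\times E\times E'$.

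\begin{lem}\label{singular}
Let $\mu$ be a character with $|\mu|=|\cdot|^s$ and $s\ge0$. Let $\DD$ be a space of such $T$, all of type $\mu(\det h_V/\det h_U)$. Suppose that $\DD$ and $\hat\DD=\{\hat T:T\in\DD\}$ are stable under $\nu$, and that every $T\in\DD$ vanishes over the regular pencils. Then $\DD=0$.
\end{lem}

\begin{proof}
Let $\Sigma\subseteq\PP$ be the complement of the largest open set over which all $T\in\DD$ vanish. It does not change if we replace $T$ by $\hat T$ or $\tilde T$. Suppose that $\Sigma\neq\emptyset$, and let $\Sigma_0\subseteq\Sigma$ be the subset where
$$\big(r(a),\ \dim U^1(a),\ \mathrm{codim}\,V^2(a)\big)$$
is lexicographically maximal. By Lemma \ref{pencils}(1), $\Sigma_0$ is open in $\Sigma$, and the subspaces $U^i(a),V^i(a)$ vary continuously on it. We have $d=n-r(a)\ge1$ on $\Sigma_0$.

Let $T\in\DD$ and $(a,e,e^*)\in\supp T$ with $a\in\Sigma_0$. Since $\DD$ is $\nu$-stable, the pencil $(a_0,a_1+[e]\otimes[e^*])$ lies in $\Sigma$. By the maximality of $r(a)$ and Lemma \ref{pencils}(2), either $[e]\in V^2(a)$ or $[e^*]$ kills $U^1(a)$. As $U^2=a_0^{-1}V^2$ and $V^1=a_0U^1$, this says:
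\begin{equation}\label{either}
e\in E^2(a)\quad\text{or}\quad e^*\text{ vanishes on }E'^1(a).
\end{equation}

We shall apply Lemma \ref{homog} to two cocharacters. Both come from a splitting $\mathsf M'\oplus \mathsf M''$ of $a$, with dimensions $(u',v')$ and $(u'',v'')$ such that $u'-v'=v''-u''=d$. The weights of $\lambda$ on $\mathsf M''$ exceed those on $\mathsf M'$ by $1$, and $\det h_V/\det h_U=t^d$ at $\lambda(t)$. Counting only the pencil coordinates, we get
$$\tfrac12(\dim W_1+\dim W_{-1})-\dim\kk_1\ \ge\ u'v''+u''v'-u'u''-v'v''\ =\ d^2 .$$
So whenever conditions (1)--(3) of Lemma \ref{homog} hold, we obtain $ds\le-d^2$, which is impossible.

\emph{First we show that $e\in E^2(a)$ at every point $w=(a,e,e^*)$ of $\supp T$ over $\Sigma_0$.} Suppose not. By \eqref{either}, $e^*$ vanishes on $E'^1(a)$. Choose a decomposition \eqref{kron}. The component of $e$ in $E_3$ is non-zero. By Lemma \ref{pencils}(3), we may replace $\mathsf M_3$ by $(1+\xi)\mathsf M_3$, for a suitable $\xi\in\Hom(\mathsf M_3,\mathsf M_1)$, so that $e$ has no component in $E_1$.

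Let $\lambda(t)$ act by $t^{-1}$ on $\mathsf M'=\mathsf M_1$ and trivially on $\mathsf M''=\mathsf M_2\oplus \mathsf M_3$. It fixes $w$, and
$$W_{-1}=\Hom(U_2\oplus U_3,V_1)^2\oplus E_1 .$$
The space $\kk_{-1}$ maps onto the first summand because $\Ext^1(\mathsf M'',\mathsf M')=0$. Its subspace $\Hom(\mathsf M_3,\mathsf M_1)$ kills $a$ and maps onto $E_1$. This is condition (1). Condition (2) follows from $\Hom(\mathsf M',\mathsf M'')=0$.

The space $W_0\oplus W_{-1}$ consists of the triples whose pencil maps $U_1$ to $V_1$ and whose covector kills $E'_1$. Let $(b,f,f^*)\in\supp T$ be near $w$. Then $b\in\Sigma_0$, and $f\notin E^2(b)$ by continuity. So $f^*$ kills $E'^1(b)$ by \eqref{either}. The pair $(U^1(b),V^1(b))$ is close to $(U_1,V_1)$, so it equals $\exp(\xi)(U_1,V_1)$ for a small $\xi\in\kk_1$. This is condition (3), and we have a contradiction.

The same argument applies to $\hat\DD$, with $E$ and $E'$ exchanged. It shows that $e'\in E'^2(a)$ at every point $(a,e',e^*)$ of $\supp\hat T$ over $\Sigma_0$.

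\emph{Now we pass to $\tilde T$.} It is obtained from $T$ by a Fourier transform that does not involve $(a,e)$, and from $\hat T$ by one that does not involve $(a,e')$. Hence every point $w=(a,e,e')$ of $\supp\tilde T$ over $\Sigma_0$ satisfies both $e\in E^2(a)$ and $e'\in E'^2(a)$. Such a point exists for some $T\in\DD$, because $\Sigma_0$ is non-empty and open in $\Sigma$.

Let $\lambda(t)$ act trivially on $\mathsf M'=\mathsf M_1\oplus \mathsf M_2$ and by $t$ on $\mathsf M''=\mathsf M_3$. It fixes $w$, and $W_{-1}=\Hom(U_3,V_1\oplus V_2)^2$. Conditions (1) and (2) follow from \eqref{homext}. The space $W_0\oplus W_{-1}$ consists of the triples whose pencil maps $U^2(a)$ to $V^2(a)$ and whose vectors lie in $E^2(a)$ and $E'^2(a)$. So condition (3) follows from the continuity of $U^2$ and $V^2$ on $\Sigma_0$. This is again a contradiction. Thus $\Sigma=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}(b)]
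We may assume $k\ge1$. Let $V=U=F^k$, with $h_V=h_1$ and $h_U=h_2$. Then $A:U\to V$, $B:V\to U$, $x\in V$ and $y\in U^*$. The determinant of $(h_1,h_2)$ on $\yy_k$ is $\det h_1/\det h_2$. So, after renaming $\mu$, the skew distributions have type $\mu(\det h_V/\det h_U)$.

The Fourier transform in all four variables commutes with $\sigma$. It leads to the same problem with $U$ and $V$ exchanged, and hence with $\mu$ replaced by $\mu^{-1}$. So we may assume that $|\mu|=|\cdot|^s$ with $s\ge0$.

Take the Fourier transform in $B$ alone, with kernel $\psi(\tr Ba_1)$, and write $a_0=A$. The skew distributions become the space $\DD$ of all tempered distributions on $\PP\times V\times U^*$ that have the given type and change sign under
$$\sigma(a_0,a_1,x,y)=(\tp a_0,\tp a_1,y,x).$$
Here $\PP$ is the set of all pencils. The space $\hat\DD$ on $\PP\times U\times V^*$ has the same description. On these two spaces, $\nu$ adds to $a_1$ the matrices $x\,\tp y$ and $a_0x\,\tp y\,a_0$ respectively, where $x,y$ denote the last two coordinates. In both cases $\nu$ is a measure preserving polynomial automorphism that commutes with $K$ and $\sigma$. So $\DD$ and $\hat\DD$ are $\nu$-stable.

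Over the chart $\det a_0\ne0$, Frobenius descent to $a_0=1$ turns $T\in\DD$ into a $GL_k$-invariant distribution on $M_k\times F^k\times F^k$ that changes sign under transposition. It is zero by Theorem \ref{agrs}. The substitutions $a_0\mapsto a_0+ta_1$ preserve $\DD$, so $T$ vanishes over all regular pencils. By Lemma \ref{singular}, $\DD=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}(a)]
The case $p=0$ is trivial. Suppose first that $p>q$. Consider the closed subset of $\xx_{q+1,p}$ where the last two coordinates have scalar product $1$. Let $e\in F^{q+1}$ be the last basis vector. The map
$$(A,B,x,y)\mapsto\Big(\begin{pmatrix}B&x\end{pmatrix},\ \begin{pmatrix}A\\ \tp y\end{pmatrix},\ e,\ e\Big)$$
identifies $\xx_{p,q}$ with the fibre of this subset over $(e,e)$, compatibly with $\sigma$ and with the stabilizer $GL_q\times GL_p$. By Theorem \ref{frob}, the skew distributions on $\xx_{p,q}$ embed in those on $\xx_{q+1,p}$. Since $q+1\le p$, it remains to treat $\xx_{n,m}$ with $1\le n\le m$.

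Let $U=V=F^n$, and let $\PP$ be the set of pencils with $\ker a_0\cap\ker a_1=0$. We view these as the matrices of rank $n$ in $M_{2n\times n}$. For $f\in\Sc(\xx_{n,m})$ put
$$f^\flat(b_0,b_1,x,y)=\int f(A,b_0,x,y)\,\psi(\tr Ab_1)\,dA,\qquad b=(b_0,b_1)\in M_{2n\times m}.$$
Applying $\Phi$ in the variable $b$ gives a surjection
$$\Psi:\Sc(\xx_{n,m})\to\mathcal I=I\otimes\Sc(V\times V^*),\qquad \Psi f=\Phi f^\flat .$$
On the dense chart $\det a_0\ne0$ it is determined by
\begin{equation}\label{chart}
\Psi f(1,X,x,y)=\iint f(A,B,x,y)\,\psi(\tr XBA)\,dA\,dB .
\end{equation}
Thus $\sigma$ descends to $\mathcal I$, and on this chart it acts by $(X,x,y)\mapsto(\tp X,y,x)$. Likewise $GL_n$ acts on the chart as in Theorem \ref{agrs}.

Let $T$ be skew. In terms of $f^\flat$, its invariance under $GL_m$ is condition \eqref{equiv}. By Lemma \ref{rallis}, $T=T'\circ\Psi$ for a functional $T'$ on $\mathcal I$. Compose $T'$ with the averaging map
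$$\varphi\mapsto\int_{GL_n}\varphi(ah,x,y)\,|\det h|^m\,dh .$$
We obtain a generalized function $T^\natural$ on $\PP\times V\times V^*$, tempered in $(x,y)$, which determines $T$. For $g\in GL_n$ we have $\Psi(gf)(a,gx,\tp g^{-1}y)=|\det g|^{-m}\Psi f(g^{-1}a,x,y)$. It follows that
$$T^\natural(h_Vah_U^{-1},h_Vx,\tp h_V^{-1}y)=|\det h_V/\det h_U|^{m-2n}\,T^\natural(a,x,y).$$
The determinant of $(h_V,h_U)$ on the ambient vector space is $(\det h_V/\det h_U)^{2n}$. So $T^\natural$ has type $|\det h_V/\det h_U|^{s}$ with $s=m-n\ge0$. Let $\DD$ be the space of all these $T^\natural$.

Consider three kinds of operators on $\mathcal I$: the substitutions $a_0\mapsto a_0+ta_1$, the substitution $\nu$, and the Fourier transform in $(x,y)$ with kernel $\psi(\tp y'x+\tp y x')$. They are continuous, since the same formulas in the variable $b$ define operators on the functions $f^\flat$. On the chart $a=(1,X)$, the first two send $\varphi$ to
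$$|\det(1+tX)|^{-m}\,\varphi\big(1,X(1+tX)^{-1},x,y\big)\quad\text{and}\quad\varphi(1,X+x\,\tp y,x,y).$$
Hence all three commute with $GL_n$ and with $\sigma$, and they preserve $\DD$. In particular $\hat\DD=\DD$, and this space is $\nu$-stable.

By \eqref{chart}, the restriction of $T'$ to the chart $\det a_0\ne0$ is a $GL_n$-invariant tempered distribution on $M_n\times F^n\times F^n$ that changes sign under transposition. It is zero by Theorem \ref{agrs}. Using the substitutions $a_0\mapsto a_0+ta_1$, we see that every element of $\DD$ vanishes over all regular pencils. By Lemma \ref{singular}, $\DD=0$, so $T=0$.
\end{proof}

Proposition \ref{linear} is now proved, and with it Proposition \ref{group}, Theorem \ref{main} and the two corollaries.

\end{document}
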